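# Hypersmoothness is Not Preserved by Increasing Unions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Borel equivalence relation is *hypersmooth* if it is an increasing union of relations that can be classified by real numbers. Is this class closed under increasing unions? For relations with countable classes, this is the Union Problem of Dougherty, Jackson and Kechris.

We prove that in general the answer is *no*: we give an explicit increasing sequence of hypersmooth relations whose union is not hypersmooth. The classes are uncountable, and the countable case remains open. The same method shows that, for every $d\ge2$, some relation generated by $d$ commuting Borel maps is not Borel reducible to any relation generated by $d-1$ such maps. Both proofs resemble the escape-and-join construction by which Endrullis, Ivanov and van Raamsdonk proved decreasing diagrams complete for confluence.

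## 1 Introduction

A Borel equivalence relation is *smooth* if a real number, computed in a Borel way, is a complete invariant for it. Many natural relations are not smooth but can be approximated from below by smooth ones. A relation $E$ is *hypersmooth* if
$$E=\bigcup_n F_n \qquad\text{with } F_0\subseteq F_1\subseteq\cdots \text{ smooth.}$$
The main examples come from deterministic dynamics. Dougherty, Jackson and Kechris [4] proved that, for every Borel map, the relation "the two forward orbits eventually meet" is hypersmooth.

For a small example, consider arrays $x\colon\mathbb N^2\to\mathbb N$, where $x(i,j)$ is the entry in column $i$ and row $j$. Define
$$x\mathrel{R_k}y \iff \exists a,b\ \ \forall i\ \ \forall j\ge k\quad x(i+a,j)=y(i+b,j). \tag{1}$$
So we ignore the first $k$ rows and ask that the arrays agree after deleting some initial columns from each. Every $R_k$ is hypersmooth, and $R_0\subseteq R_1\subseteq\cdots$. One would like to diagonalize through their smooth approximations to approximate $R=\bigcup_kR_k$. This raises the basic closure question for the class:

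> *Is every increasing union of hypersmooth equivalence relations hypersmooth?*

For relations with countable classes, hypersmooth is the same as *hyperfinite* [4, Theorem 5.1]. The question then becomes the Union Problem, open since [4]. Positive answers are known under additional hypotheses: Borel boundedness [1], finite Borel asymptotic dimension [3], and sufficiently slow volume growth [9]. A countable counterexample would make hyperfiniteness $\mathbf\Sigma^1_2$-complete [6].

A related problem asked whether commuting Borel maps always generate a hypersmooth relation [15, Question 1.4]; see also [14]. They do if the maps are bijective [8] or bounded-to-one [15]. In December 2026, Wang [16] and Bursics, Imolay-Kocsis, Lyons and Vidnyánszky [2] gave counterexamples with two maps. These are the closest earlier results. Their failure of hypersmoothness does not itself answer the question above, since the relation generated by two maps does not come as an increasing union of hypersmooth relations.

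**Contributions.** We answer the question negatively: *the relation $R$ is not hypersmooth* (Theorem 6.1). In fact, however $R$ is written as an increasing union of Borel equivalence relations, one of the terms embeds the relation $E_1$ of eventual agreement of sequences of reals.

We also show that the relations generated by $d$ commuting Borel maps form a *strict hierarchy* in $d$ (Theorem 6.4). The step from one map to two is the theorem of [2, 16]. To the best of our knowledge, the higher steps and Theorem 6.1 are new, although we have seen the recent preprints [2, 14, 16] only in part.

**Method and credit.** The constructions resemble the method of Endrullis, Ivanov and van Raamsdonk [5], which builds on the traps and escapes of Ivanov [10]. Section 3 explains the correspondence; no theorem of [5] is assumed. A key ingredient is the Galvin–Prikry theorem. Its use on shifts of increasing sequences goes back to [12], and Ramsey arguments of this kind also appear in [2, 16].

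**Outline.** Section 2 recalls the results we cite, and Section 3 sets up the tools. Section 4 contains the construction for increasing unions, and Section 5 the construction for commuting maps. Section 6 derives the theorems, and Section 7 lists remaining questions.

## 2 Preliminaries

All spaces are standard Borel, and $0\in\mathbb N$. A *Borel reduction* of $E$ to $F$ is a Borel map $\varphi$ with $x\mathrel Ey\iff\varphi(x)\mathrel F\varphi(y)$. If one exists, we write $E\le_BF$. A relation is smooth if it reduces to equality on $2^{\mathbb N}$. Pullbacks along Borel maps preserve smoothness, and hence hypersmoothness.

The relations $E_0$ on $2^{\mathbb N}$ and $E_1$ on $(2^{\mathbb N})^{\mathbb N}$ identify two sequences that agree from some index on. Neither is smooth.

Commuting maps $g_1,\dots,g_d$ define an action $p\cdot x=g_1^{p_1}\cdots g_d^{p_d}x$ of $\mathbb N^d$. The steps $x\to g_ix$ form a confluent rewriting system. So $x$ and $y$ are equivalent in the generated relation exactly when $p\cdot x=q\cdot y$ for some $p,q\in\mathbb N^d$. For a single map $g$, we denote this relation by $E_t(g)$.

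**Definition 2.1 (Shift relations).** $T_d$ is the relation on $\mathbb N^{\mathbb N^d}$ generated by the shifts $(p\cdot x)(q)=x(p+q)$.

We use three published theorems. Here $[H]^\infty$ is the space of infinite subsets of $H$.

**Theorem 2.2 (Dougherty–Jackson–Kechris [4]).** *For every Borel map $g\colon Y\to Y$, the relation $E_t(g)$ is hypersmooth.*

**Theorem 2.3 (Galvin–Prikry [7]).** *If $B\subseteq[\mathbb N]^\infty$ is Borel and $H\subseteq\mathbb N$ is infinite, then there is an infinite $H'\subseteq H$ such that $[H']^\infty$ is contained in $B$ or disjoint from $B$.*

**Theorem 2.4 (Kechris–Louveau [11]).** *$E_1$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group.*

## 3 Key concepts and tools

We first describe the strategy. A presentation $E=\bigcup_nF_n$ *labels* each generating step by the least $n$ such that the step lies in $F_n$. We want to carry out a non-smooth family of conversions using only finitely many labels.

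In [5], two points are joined by first letting them *escape* from the subsystem built so far, and then leading them to a *junction*. A point can escape as long as its trap degree exceeds a size threshold, and it is then called *alive*. At a singular cardinal no point need stay alive forever. It suffices that some points are alive at each stage, and that joins are closed recursively.

We borrow this terminology for a similar scheme with finite thresholds. The obstacle is a finite window of an array. The role of the trap degree is played by the *room* between the entries, which allows the array to be moved past the window. The joins of each stage serve as the steps from which the escapes of the next stage are built.

### 3.1 Increasing arrays

Fix $d\ge2$ and rationally independent reals $\theta_1<\dots<\theta_d$. For a *cell* $p\in\mathbb Z^d$, put $\lambda(p)=\sum_i\theta_ip_i$, and call $|p|=\sum_ip_i$ its *level*. Order the cells first by level and then by $\lambda$. This linear order is invariant under translations.

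**Definition 3.1 (Arrays and blocks).** For $Q\subseteq\mathbb Z^d$, let $\mathrm{Inc}(Q)$ be the set of strictly increasing maps $Q\to\mathbb N$. We call $Q$ a *domain* if it has no cells of negative level and each level $\ell\ge0$ of $Q$ is finite and nonempty. The *block* $x_\ell$ is the restriction of $x$ to level $\ell$. We write $X=\mathrm{Inc}(\mathbb N^d)$.

A domain $Q$ has order type $\omega$. Taking ranges therefore identifies the closed set $\mathrm{Inc}(Q)\subseteq\mathbb N^Q$ homeomorphically with $[\mathbb N]^\infty$. The shifts map $X$ into itself. If $h\colon\mathbb N\to\mathbb N$ is strictly increasing, then $x\mapsto h\circ x$ commutes with the shifts, and it preserves and reflects $T_d$.

**Lemma 3.2 (Making room).** *Let $Q'\subseteq Q$ be domains and $M\in\mathbb N$. There is a strictly increasing $\eta\colon\mathbb N\to\mathbb N$ such that, for every $w\in\mathrm{Inc}(Q')$, the map $\eta\circ w$ extends to an element of $\mathrm{Inc}(Q)$ with all entries above $M$.*

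*Proof.* Let $N(n)$ be the number of cells of $Q$ of level at most $n+1$. Put $\eta(0)=M+N(0)+1$ and $\eta(n+1)=\eta(n)+N(n)$.

Let $q,q'$ be consecutive cells of $Q'$. Then $|q'|\le|q|+1$ and $w(q)\ge|q|$. So fewer than $N(w(q))$ cells of $Q$ lie strictly between them, while $\eta(w(q'))-\eta(w(q))\ge N(w(q))$. These cells can therefore be filled in. The choice of $\eta(0)$ leaves space for the cells preceding all of $Q'$. ∎

### 3.2 Labels

A *labeling* is a Borel map into a countable discrete set. The next lemma is a standard consequence of Theorem 2.3; compare [13].

**Lemma 3.3 (Continuous labels).** *Given countably many domains $Q_i$ and labelings $c_i$ of $\mathrm{Inc}(Q_i)$, there is a strictly increasing $h\colon\mathbb N\to\mathbb N$ such that every map $x\mapsto c_i(h\circ x)$ is continuous.*

*Proof.* List the fibres of all the $c_i$ as Borel sets $B_0,B_1,\ldots\subseteq[\mathbb N]^\infty$. Start with $H_0=\mathbb N$. Given $H_n$, put $h(n)=\min H_n$. Finitely many applications of Theorem 2.3 give an infinite $H_{n+1}\subseteq H_n\setminus\{h(n)\}$ such that, for each $s\subseteq\{h(0),\dots,h(n)\}$, the truth of $s\cup A\in B_n$ does not depend on $A\in[H_{n+1}]^\infty$.

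For an infinite subset of the range of $h$, membership in $B_n$ now depends only on its intersection with $\{h(0),\dots,h(n)\}$. So every fibre becomes clopen. ∎

For $\beta\in\mathbb N^{\mathbb N}$, call $x$ *$\beta$-bounded below $L$* if $\max x_\ell\le\beta_\ell$ for all $\ell<L$.

**Lemma 3.4 (Finite windows).** *Let $Q$ be a domain, $c$ a continuous labeling of $\mathrm{Inc}(Q)$, and $\beta\in\mathbb N^{\mathbb N}$. For all sufficiently large $L$, the label of an array that is $\beta$-bounded below $L$ is determined by its blocks below $L$. In particular, such arrays have only finitely many labels.*

*Proof.* If the claim holds for $L$, it holds for all larger numbers. Suppose it fails for every $L$. Choose $x^L,y^L$ that are $\beta$-bounded below $L$, agree below $L$, and have different labels. For each $\ell$, the blocks $x^L_\ell$ with $L>\ell$ range over a finite set. So a subsequence of $(x^L)$ converges to some $x\in\mathrm{Inc}(Q)$, and the corresponding $y^L$ converge to $x$ too. This contradicts continuity at $x$. ∎

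The lemma puts no bound on the blocks from level $L$ on. This is where both constructions will store their data.

## 4 The construction for increasing unions

In this section $d=2$. On $\mathbb N^{\mathbb N^2}$, let $(fx)(i,j)=x(i+1,j)$, and let $e_k$ replace all entries in the rows $j<k$ by $0$. Then
$$x\mathrel{R_k}y\iff e_kx\mathrel{E_t(f)}e_ky. \tag{2}$$

Let $R=\bigcup_nF_n$ be any presentation as an increasing union of Borel equivalence relations. Since $x\mathrel Rfx$ and $x\mathrel Re_kx$, we can label $x\in X$ by the least $n$ with $x\mathrel{F_n}fx$. For each $k\ge1$, we can also label it by the least $n$ with $x\mathrel{F_n}e_kx$. Apply Lemma 3.3 to these labelings to obtain $h$. For $x,y\in X$, write
$$x\sim_ny\iff h\circ x\mathrel{F_n}h\circ y.$$
We obtain continuous maps $c_k\colon X\to\mathbb N$ with two properties:

- **(Shift)** If $n\ge c_0(x)$, then $x\sim_nfx$.
- **(Exchange)** If $k\ge1$, the arrays $x,y$ agree in all rows $j\ge k$, and $n\ge c_k(x),c_k(y)$, then $x\sim_ny$.

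The second property holds because $h\circ x$ and $h\circ y$ have the common reduct $e_k(h\circ x)=e_k(h\circ y)$.

*Outline of the construction.* Repeated shifting brings ever larger entries into the low levels, and so may use unboundedly many labels. At stage $K$ we instead shift the levels from $K$ on and restore the levels below $K$. To restore level $K$ as well, we need an exchange. We first escape from the window that determines the label of this exchange, then exchange, and then return. The escape uses the joins of stage $K$, so it respects the bounds already obtained for the lower levels. By Lemma 3.4, finitely many stages suffice to bound the labels of all the shifts.

### 4.1 Room and escape junctions

The block $x_\ell$ is the increasing tuple $(x(\ell,0),x(\ell-1,1),\dots,x(0,\ell))$. Its entry in position $j$, counting from $0$, lies in row $j$. Thus $(fx)_\ell$ is $x_{\ell+1}$ with its last entry deleted.

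**Definition 4.1 (Tails and room).** A *$K$-tail* is an increasing array $z=(z_\ell)_{\ell\ge K}$ on the cells of $\mathbb N^2$ of level at least $K$. It has *room $r$* if
$$\min z_K\ge r\qquad\text{and}\qquad\min z_{\ell+1}\ge\max z_\ell+r\quad\text{for all }\ell\ge K.$$

The same formula as before defines $f$ on $K$-tails. If $z$ has room $r$, then so does $fz$. We write concatenation of blocks and tails by juxtaposition.

**Example 4.2.** The $0$-tail $u=(10)(20,21)(30,31,32)\cdots$ is the shift of $y=(1)(10,11)(20,21,22)\cdots$. In passing from $u$ to $y$, the entries of $u$ leave level $0$. Each gap between their blocks shrinks by one.

**Lemma 4.3 (Escape junctions).** *Let $r,t\ge1$, and let $b,u,u'$ be $K$-tails such that*

- *$b$ has room $r$, and $u$ has room $r+t$;*
- *$u$ and $u'$ agree above level $K$, and $\max u'_K\le\max u_K$;*
- *$\min u_K$ and $\min u'_K$ are at least $\max b_{K+t-1}+r$.*

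*Then there are $K$-tails $y,y'$ with room $r$ such that*

1. *$y_\ell=y'_\ell=b_\ell$ for $K\le\ell<K+t$;*
2. *$f^ty=u$ and $f^ty'=u'$;*
3. *$y$ and $y'$ agree in all rows $j\ge K+1$;*
4. *$\max y_{\ell+t}=\max y'_{\ell+t}=\max u_\ell+t$ for all $\ell\ge K$.*

*Proof.* Define the first $t$ blocks by (1). For $\ell\ge K$, obtain $y_{\ell+t}$ from $u_\ell$, and $y'_{\ell+t}$ from $u'_\ell$, by appending the same $t$ entries
$$\max u_\ell+1,\ \dots,\ \max u_\ell+t.$$
These blocks are increasing and have the required length $\ell+t+1$. The first $t$ blocks inherit their room from $b$. The next gap is at least $r$ by the third hypothesis, and every later gap is at least $(r+t)-t$. So both tails have room $r$.

Claims (2) and (4) hold by construction. The two tails can differ only in the first $K+1$ positions of level $K+t$, which gives (3). ∎

### 4.2 Induction

At stage $K$ we have a *stem* $s_K=\sigma_0\cdots\sigma_{K-1}$, which is an increasing array on the levels below $K$. We also have bounds $\beta_0,\dots,\beta_{K-1}$ and numbers $r_K\ge1$, $\delta_K$, $n_K$. The blocks $\sigma_\ell$ and bounds $\beta_\ell$ never change once chosen. A $K$-tail is *alive* if it has room $r_K$.

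We maintain three invariants.

- **(I1)** *Size.* Every entry of $s_K$ is less than $r_K$. Hence $s_Kz\in X$ for every alive $z$.
- **(I2)** *Join.* For every alive $K$-tail $z$, there is a finite sequence in $X$ from $s_Kz$ to $s_K(fz)$, called the *join of $z$*. Each link is either a pair related by $\sim_{n_K}$, or a *shift* $\{w,fw\}$ with *source* $w$, traversed in either direction.
- **(I3)** *Bounds.* Every source $w$ of a shift in the join of $z$ satisfies
$$\max w_\ell\le\beta_\ell\quad(\ell<K),\qquad\qquad\max w_\ell\le\max z_\ell+\delta_K\quad(\ell\ge K).$$

At stage $0$ the stem is empty, $r_0=1$ and $\delta_0=n_0=0$. The join of $z$ is the single shift $\{z,fz\}$.

### 4.3 Induction step

Fix an alive $K$-tail $b$. By continuity, there is $t\ge1$ such that $c_{K+1}$ is constant on the arrays that agree with $s_Kb$ below level $K+t$. This is the window from which we must escape. Choose an increasing block $\sigma_K$ of length $K+1$ with
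$$\min\sigma_K\ge\max b_{K+t-1}+r_K,$$
and put
$$r_{K+1}=\max\sigma_K+r_K+t,\qquad n_{K+1}=\max\{n_K,\ c_{K+1}(s_Kb)\},$$
$$\beta_K=\max\sigma_K+\delta_K,\qquad\delta_{K+1}=\delta_K+t.$$
Then $s_{K+1}=s_K\sigma_K$ is increasing and (I1) holds.

*The join invariant.* Let $z$ be a $(K+1)$-tail with room $r_{K+1}$. Form the $K$-tails
$$z'=\sigma_Kz,\qquad u=fz',\qquad u'=\sigma_K(fz).$$
The tail $z'$ has room $r_K$. For every $\ell\ge K$, the block $u_\ell$ is $z_{\ell+1}$ without its last entry. So $u$ has room $r_{K+1}\ge r_K+t$, it agrees with $u'$ above level $K$, and $\min u_K>\max\sigma_K$. Lemma 4.3 therefore applies with $r=r_K$ and gives alive $K$-tails $y,y'$.

Define the join of $z$ by concatenating four pieces:

1. The join of $z'$ leads from $s_{K+1}z=s_Kz'$ to $s_Ku$.
2. The joins of $f^{t-1}y,\dots,fy,y$, each reversed, lead from $s_Ku$ to $s_Ky$.
3. A single link leads from $s_Ky$ to $s_Ky'$.
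4. The joins of $y',fy',\dots,f^{t-1}y'$ lead from $s_Ky'$ to $s_Ku'=s_{K+1}(fz)$.

The two arrays in the third piece agree with $s_Kb$ below level $K+t$, and with each other in all rows $j\ge K+1$. By (Exchange), they are related by $\sim_{n_{K+1}}$. This proves (I2).

*The bounds invariant.* Every shift in the new join belongs to the stage-$K$ join of a tail $a$ among $z'$, $f^iy$ and $f^iy'$, where $0\le i<t$. We claim that
$$\max a_K\le\max\sigma_K,\qquad\qquad\max a_\ell\le\max z_\ell+t\quad(\ell>K). \tag{3}$$
This is clear for $a=z'$. For $a=f^iy$, the block $a_K$ is part of $y_{K+i}=b_{K+i}$, which lies below $\sigma_K$. For $\ell>K$, the block $a_\ell$ is part of $y_{\ell+i}$, and $\ell+i\le(\ell-1)+t$. So Lemma 4.3(4) gives
$$\max a_\ell\le\max u_{\ell-1}+t\le\max z_\ell+t.$$
The same argument applies to $f^iy'$.

Now apply (I3) at stage $K$ to $a$, and insert (3). The bounds below level $K$ are unchanged. At level $K$ we obtain $\beta_K$, and at each level $\ell>K$ we obtain $\max z_\ell+\delta_{K+1}$. This proves (I3) and completes the induction.

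### 4.4 Properties of the construction

**Lemma 4.4 (Finitely many labels suffice).** *There are $K$ and $n$ such that $s_Kz\sim_ns_K(fz)$ for every $K$-tail $z$ with room $r_K$.*

*Proof.* The completed induction defines $\beta\in\mathbb N^{\mathbb N}$. By Lemma 3.4, there is $K$ such that $c_0$ is bounded on the arrays that are $\beta$-bounded below $K$. Choose a bound $n\ge n_K$. By (I3) and (Shift), every link in every stage-$K$ join lies in the equivalence relation $\sim_n$. ∎

**Lemma 4.5.** *For this $n$, there is a continuous reduction of $E_1$ to $F_n$.*

*Proof.* Choose $N\in X$ with least entry at least $r_K$ and with consecutive entries differing by at least $r_K+1$. Let $\nu\colon\mathbb N\to\mathbb N$ take every value infinitely often. For $\alpha\in(2^{\mathbb N})^{\mathbb N}$, define
$$z^\alpha(i,j)=N(i,j)+\alpha_i(\nu(j))\qquad(i+j\ge K).$$
This is a $K$-tail with room $r_K$. Each entry determines its cell, independently of $\alpha$. We show that $\alpha\mapsto h\circ(s_Kz^\alpha)$ is a reduction.

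Suppose that $\alpha_i=\alpha'_i$ for all $i\ge a$. Then $f^az^\alpha=f^az^{\alpha'}$, and repeated use of Lemma 4.4 gives $s_Kz^\alpha\sim_ns_Kz^{\alpha'}$.

Conversely, suppose that $s_Kz^\alpha\sim_ns_Kz^{\alpha'}$. Since $F_n\subseteq R$ and $h$ is injective, there are $a,a'$ and $k\ge K$ such that $z^\alpha(i+a,j)=z^{\alpha'}(i+a',j)$ for all $i$ and all $j\ge k$. Entries determine cells, so $a=a'$. As $\nu$ takes every value on $\{j:j\ge k\}$, we get $\alpha_i=\alpha'_i$ for all $i\ge a$. ∎

## 5 The construction for commuting maps

Now let $d\ge2$ be arbitrary. Put
$$Z=\{v\in\mathbb Z^d:|v|=0\},\qquad Z^+=\{v\in Z:\lambda(v)>0\}.$$
The group $Z$ has rank $d-1$. For nonzero $v\in Z$, exactly one of $v,-v$ lies in $Z^+$. Let $\Delta_\ell$ be level $\ell$ of $\mathbb N^d$.

*Outline of the construction.* Translations in $Z$ move each level within its own hyperplane. A block with enough room can escape from its window and reach a junction. Reaching the same junction along two routes gives a closed run with nonzero displacement. We obtain such runs in $d-1$ independent directions. A target with $d-1$ generators has only $d-2$ directions modulo its diagonal, so some combination of our runs is sent along the diagonal. This will contradict Theorem 2.2.

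### 5.1 Routes and runs

For $v\in Z^+$, a *$v$-edge* is an element $w$ of $\mathrm{Inc}(\mathbb N^d\cup(\mathbb N^d+v))$. It leads from the array $q\mapsto w(q)$ to the array $q\mapsto w(q+v)$. These two ends lie in $X$ and are $T_d$-related.

Fix a finite nonempty set $S\subseteq Z^+$. A *route* is a sequence $\rho=(p_0,\dots,p_N)$ with $p_0=0$ and all differences $p_{i+1}-p_i$ in $S\cup-S$. Its *displacement* is $p_N$. Routes are concatenated and reversed after the appropriate translations, and we write these operations as products and inverses. For a set of cells $Q$, put $Q+\rho=\bigcup_i(Q+p_i)$.

**Definition 5.1 (Runs).** A *run of level $\ell$ along $\rho$* is a sequence $a_0,\dots,a_N\in\mathrm{Inc}(\Delta_\ell)$ with the following property. For each $i<N$, some increasing map $w$ on $(\Delta_\ell+p_i)\cup(\Delta_\ell+p_{i+1})$ satisfies $a_i(q)=w(q+p_i)$ and $a_{i+1}(q)=w(q+p_{i+1})$ for all $q\in\Delta_\ell$.

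Runs can be concatenated and reversed. Every $w\in\mathrm{Inc}(\Delta_\ell+\rho)$ gives a run $a_i(q)=w(q+p_i)$, which we call *sliding over $w$*.

Suppose that each level has a run along $\rho$, and that all entries used at each level are smaller than all those used at the next. Then the runs combine into a *path along $\rho$*. This is a sequence $x^0,\dots,x^N$ in $X$ in which $x^i$ and $x^{i+1}$ are the ends of a $v$-edge. The edge is traversed forwards if $p_{i+1}-p_i=v\in S$, and backwards if $p_{i+1}-p_i=-v$.

### 5.2 Join closure

**Lemma 5.2.** *There are finite intervals $J_0<J_1<\cdots$ of $\mathbb N$, blocks $\sigma^0_\ell,\sigma^1_\ell\in\mathrm{Inc}(\Delta_\ell)$ with disjoint ranges in $J_\ell$, and routes $\rho_{\ell,v}$ of displacement $v$ for $v\in S$, with the following properties.*

- **(J1)** *For $k<\ell$ and $\varepsilon\in\{0,1\}$, level $k$ has a run along $\rho_{\ell,v}$ from $\sigma_k^\varepsilon$ to itself, with entries in $J_k$.*
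- **(J2)** *For $\alpha\in2^{\mathbb N}$, let $x^\alpha\in X$ have the blocks $\sigma_\ell^{\alpha(\ell)}$. If $\alpha\mathrel{E_0}\alpha'$, then a path leads from $x^\alpha$ to $x^{\alpha'}$ whose entries at each level $\ell$ lie in $J_\ell$.*

*Proof.* Start with $\rho_{0,v}=(0,v)$. At stage $\ell$, choose $m=m_\ell\ge1$ such that all of $\Delta_\ell$ precedes all of $\Delta_\ell+mv$, for each $v\in S$. This is possible since $\lambda(v)>0$. Let the threshold $\mu$ exceed the size of $\Delta_\ell+\rho_{\ell,v}^{m+1}$ for each $v\in S$.

Choose blocks $\sigma^0_\ell,\sigma^1_\ell,\xi$, each entirely below the next, with any two entries at least $\mu$ apart. Place them in an interval $J_\ell$, above the earlier intervals, with a margin of $\mu$ at both ends. The block $\xi$ is the junction.

Let $j\in\{m,m+1\}$. Put $\sigma^\varepsilon_\ell$ on $\Delta_\ell$, and the translate of $\xi$ on $\Delta_\ell+jv$. This assignment is increasing. By the choice of $\mu$, it extends to an increasing map $\Delta_\ell+\rho_{\ell,v}^j\to J_\ell$. Sliding gives a run from $\sigma_\ell^\varepsilon$ to $\xi$ along $\rho_{\ell,v}^j$. Define
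$$\rho_{\ell+1,v}=\rho_{\ell,v}^{\,m+1}\,\rho_{\ell,v}^{-m}.$$
This route has displacement $v$. Along it, level $\ell$ runs from $\sigma_\ell^\varepsilon$ to $\xi$ and back to $\sigma_\ell^\varepsilon$. The lower levels repeat and reverse their closed runs. This proves (J1).

For (J2), we may assume that $\alpha$ and $\alpha'$ differ only at $\ell$. Fix $v\in S$, put $\tau=\rho_{\ell,v}^{m_\ell}$, and use the route $\tau\tau^{-1}$. The levels below $\ell$ have closed runs by (J1). Level $\ell$ runs from $\sigma_\ell^{\alpha(\ell)}$ through $\xi$ to $\sigma_\ell^{\alpha'(\ell)}$. For $k>\ell$, the route $\tau$ is an initial segment of $\rho_{k+1,v}$. So (J1) gives a run in $J_k$ along $\tau$ starting at $\sigma_k^{\alpha(k)}$, which level $k$ follows and then retraces. ∎

### 5.3 Properties of the construction

The first lemma shows that a single direction already obstructs hypersmoothness. It is a directional form of the theorem of [2, 16].

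**Lemma 5.3.** *Let $v\in Z^+$, let $F$ be a Borel equivalence relation on $Y$, and let $\psi\colon X\to Y$ be Borel. Suppose that $\psi$ sends the ends of every $v$-edge to $F$-related points, and that $\psi(x)\mathrel F\psi(y)$ implies $x\mathrel{T_d}y$. Then $F$ is not hypersmooth.*

*Proof.* Suppose that $F=\bigcup_nF_n$ is an increasing union of smooth relations. Label each $v$-edge by the least $n$ such that $F_n$ relates the images of its ends. Let $h$ be given by Lemma 3.3, and apply Lemma 5.2 with $S=\{v\}$.

By Lemma 3.4, the labels of the edges $h\circ w$ are bounded by some $n$ as long as each level $\ell$ of $w$ has its entries in $J_\ell$. By (J2), the map $\alpha\mapsto\psi(h\circ x^\alpha)$ therefore sends $E_0$-related points to $F_n$-related points.

Conversely, if the images of $\alpha,\alpha'$ are $F_n$-related, then $x^\alpha\mathrel{T_d}x^{\alpha'}$. So all but finitely many blocks of $x^\alpha$ share an entry with $x^{\alpha'}$, which forces $\alpha\mathrel{E_0}\alpha'$. Thus $E_0\le_BF_n$, a contradiction. ∎

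**Lemma 5.4.** *Let $\varphi\colon X\to Y$ be a Borel reduction of $T_d$, restricted to $X$, to the relation generated by commuting Borel maps $g_1,\dots,g_{d-1}$. Then the hypotheses of Lemma 5.3 hold for $F=E_t(g_1\cdots g_{d-1})$ and some $v$ and $\psi$.*

*Proof.* Let $S=\{v_1,\dots,v_{d-1}\}\subseteq Z^+$ be a basis of $Z$. For a $v_i$-edge from $x$ to $y$, take the first pair $b,b'\in\mathbb N^{d-1}$, in a fixed enumeration, with $b\cdot\varphi(x)=b'\cdot\varphi(y)$. Label the edge by $b-b'$. By Lemma 3.3, we may replace $\varphi$ by $x\mapsto\varphi(h\circ x)$ and assume that these labelings are continuous.

*Weights.* The *weight* of a path is the sum of its labels, with backward edges counted negatively. If a path from $x$ to $y$ has weight $\gamma$, then commutativity gives $b,b'$ with $b-b'=\gamma$ and $b\cdot\varphi(x)=b'\cdot\varphi(y)$. Put $\mathbf 1=(1,\dots,1)$. If $\gamma\in\mathbb Z\mathbf 1$, then adding a suitable element of $\mathbb N^{d-1}$ to both $b$ and $b'$ makes both multiples of $\mathbf 1$. Hence
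$$\gamma\in\mathbb Z\mathbf 1\ \Longrightarrow\ \varphi(x)\mathrel F\varphi(y). \tag{4}$$

*Choosing the direction.* Apply Lemma 5.2 to $S$. Apply Lemma 3.4 with $\beta_\ell=\max J_\ell$ to obtain one $L\ge1$ that works for all $d-1$ labelings. For each $i$ and each $k<L$, fix a closed run at $\sigma_k^0$ along $\rho_{L,v_i}$, as in (J1). By the choice of $L$, all paths along $\rho_{L,v_i}$ whose levels below $L$ follow these runs have the same weight $\gamma_i$.

The group $\mathbb Z^{d-1}/\mathbb Z\mathbf 1$ has rank $d-2$. So there are integers $j_i$, not all zero, with $\sum_ij_i\gamma_i\in\mathbb Z\mathbf 1$. After changing all signs if necessary, $v=\sum_ij_iv_i$ lies in $Z^+$. The route
$$\rho=\rho_{L,v_1}^{\,j_1}\cdots\rho_{L,v_{d-1}}^{\,j_{d-1}}$$
has displacement $v$.

*Defining the map.* Apply Lemma 3.2 to the domains $\mathbb N^d\cup(\mathbb N^d+v)\subseteq\mathbb N^d+\rho$, with $M=\max J_{L-1}$, to obtain $\eta$. For $x\in X$, let $\hat x\in X$ have the blocks $\sigma^0_k$ for $k<L$ and the blocks of $\eta\circ x$ from level $L$ on. Put $\psi(x)=\varphi(\hat x)$.

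Let $w$ be a $v$-edge from $x$ to $y$. Extend $\eta\circ w$ to $\mathbb N^d+\rho$ as in Lemma 3.2, and let the levels from $L$ on slide over this extension. Let the lower levels follow the fixed closed runs, repeated or reversed according to the $j_i$. This gives a path from $\hat x$ to $\hat y$ of weight $\sum_ij_i\gamma_i$. By (4), $\psi(x)\mathrel F\psi(y)$.

Finally, for arbitrary $x,y\in X$, the relation $\psi(x)\mathrel F\psi(y)$ implies $\hat x\mathrel{T_d}\hat y$, because $\varphi$ is a reduction. Changing finitely many entries does not change a $T_d$-class, and $\eta$ is injective. So $x\mathrel{T_d}y$. ∎

## 6 Results

We first collect the consequences of Section 4.

**Theorem 6.1 (Main theorem).** *The relations $R_0\subseteq R_1\subseteq\cdots$ defined by (1) are hypersmooth, and their union $R$ is not. Moreover, whenever $R$ is the increasing union of Borel equivalence relations $F_n$, we have $E_1\le_BF_n$ for some $n$.*

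*Proof.* Each $R_k$ is hypersmooth by (2) and Theorem 2.2. The last assertion is Lemma 4.5. Since $E_1$ is not smooth, the $F_n$ cannot all be smooth. ∎

So $R$ cannot be approximated even by a much larger class than the smooth relations.

**Corollary 6.2.** *$R$ is not an increasing union of Borel equivalence relations that are Borel reducible to orbit equivalence relations of Borel actions of Polish groups.*

*Proof.* Combine Theorems 6.1 and 2.4. ∎

For abelian groups [8] and bounded-to-one actions [15], hypersmoothness passes from the finitely generated case to the countable case. For general monoid actions this passage fails.

**Corollary 6.3.** *There are finitely generated commutative monoids $M_0\subseteq M_1\subseteq\cdots$ such that every Borel action of each $M_k$ generates a hypersmooth relation, while some Borel action of $\bigcup_kM_k$ does not.*

*Proof.* Let $M_k=(\mathbb N,+)\times(\{0,\dots,k\},\max)$. In an action of $M_k$, let $g$ and $e$ be the maps given by $(1,0)$ and $(0,k)$. Two points have a common reduct exactly when their images under $e$ are $E_t(g)$-related. So Theorem 2.2 applies. The union acts on $\mathbb N^{\mathbb N^2}$ by $(a,k)\cdot x=f^ae_kx$, and this action generates $R$. ∎

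Section 5 yields the hierarchy.

**Theorem 6.4.** *For $d\ge2$, the relation $T_d$ is not Borel reducible to any relation generated by $d-1$ commuting Borel maps. In particular,*
$$T_1<_BT_2<_BT_3<_B\cdots.$$

*Proof.* Given such a reduction, Lemmas 5.4 and 5.3 show that $E_t(g_1\cdots g_{d-1})$ is not hypersmooth, contrary to Theorem 2.2. To reduce $T_{d-1}$ to $T_d$, extend each array so that it is constant in the last coordinate. ∎

## 7 Conclusion and future work

Taking increasing unions of smooth relations twice produces strictly more relations than taking them once. Each additional commuting generator also produces strictly more. In both proofs, escapes and recursively closed joins keep the low levels of an array bounded while the high levels move freely, so that finitely many labels suffice.

Three questions remain open here.

1. Is every increasing union of hyperfinite relations hyperfinite? Our shifts and exchanges discard infinitely many entries, so the proof depends on uncountable classes.
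2. Does a third round of increasing unions produce more relations than the second?
3. Do commuting countable-to-one Borel maps always generate a hyperfinite relation?
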